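\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathbf D}
\newcommand{\mm}{\mathbf m}
\newcommand{\ww}{\mathbf w}
\newcommand{\hproj}{h_{\mathrm{proj}}}
\newcommand{\haff}{h_{\mathrm{aff}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\GL}{GL}

\title{Heights of continued fractions of algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
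\tableofcontents

\section{Introduction}

This paper studies how fast the coefficients grow in the continued fraction of an algebraic function of arbitrary degree. We show that the coefficients of the convergents grow faster than exponentially unless the function solves a Riccati equation.

Let $\alpha\in\Qb((X^{-1}))$ be algebraic of degree $d\ge2$ over $\Qb(X)$, and write
\[
\alpha=[a_0,a_1,a_2,\dots],\qquad a_m\in\Qb[X].
\]
The \emph{canonical convergents} $(p_m,q_m)$ come from the usual recurrence $q_m=a_mq_{m-1}+q_{m-2}$, and likewise for $p_m$. They are the diagonal Pad\'e approximations of $\alpha$: with $\ord X=-1$, they satisfy $\ord(p_m-\alpha q_m)>\deg q_m$. We measure a polynomial by the logarithmic projective height $\hproj$ or affine height $\haff$ of its coefficients.

Interest in these heights comes from the hypergeometric method of Thue and Siegel. The convergents of $(1-X^{-1})^{1/d}$ have height $O(\deg q_m)$, and this linear bound leads to effective irrationality measures for certain roots of rational numbers \cite{Ba,Ch}. For general $\alpha$, linear algebra gives only $O((\deg q_m)^2)$, which is too weak for that purpose. One would like to know whether the loss is real.

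For $\alpha=\sqrt D$ with $D$ square-free, the answer is known. If the polynomial Pell equation for $D$ has a non-trivial solution, the height is at most linear. Otherwise it is quadratic, by a theorem of Bombieri and Cohen \cite{BC}; see Zannier \cite{Za} and Merkert \cite{Me} for a short proof and for results on the partial quotients. The argument uses the N\'eron--Tate height on a Jacobian, and it needs a remainder with few zeros besides the prescribed one. In degree $d$ this suits linear forms in all of $1,\alpha,\dots,\alpha^{d-1}$. But $p_m-\alpha q_m$ has about $(d-2)\deg q_m$ further zeros, so for $d>2$ the argument gives nothing beyond a linear bound for the convergents.

We say that $\alpha$ is \emph{Riccati} if
\[
\frac{d\alpha}{dX}=A\alpha^2+B\alpha+C\qquad\text{for some }A,B,C\in\Qb(X).
\]
This always holds for $d\le3$, but it is exceptional for $d\ge4$. It forces the Galois group to be cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and it fails whenever the group is the full symmetric group on $d\ge4$ conjugates (see Section~\ref{sec-examples}). Our main result treats all other algebraic functions.

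\begin{thm}\label{thm-convergents}
Suppose that $\alpha$ is not Riccati. There are constants $c,C>0$ such that for all large $m$
\[
c\,(\deg q_m)^{3/2}\le\hproj(q_m)\le C\,(\deg q_m)^2 .
\]
Moreover $\haff(a_1)+\dots+\haff(a_m)\ge c\,(\deg q_m)^{3/2}$.
\end{thm}

So if $\alpha$ has infinitely many convergents of linear height, then it is Riccati.

The usual remedy for large heights is to give up some vanishing and apply Siegel's lemma. For $n\ge1$ and $0\le s\le n$, let $h(n,s)$ be the infimum of $\hproj(q)$ over all $p,q\in\Qb[X]$ with
\begin{equation}\label{eq-type}
q\ne0,\qquad\deg q\le n,\qquad\ord(p-\alpha q)>n-s .
\end{equation}
Theorem~\ref{thm-convergents} comes from the case $s=0$ of the following.

\begin{thm}\label{thm-main}
Suppose that $\alpha$ is not Riccati. There are constants $c,C>0$, depending only on $\alpha$, such that
\[
c\,\frac{n^2}{s+\sqrt n}-Cn\ \le\ h(n,s)\ \le\ C\,\frac{n^2}{s+1}.
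\]
In particular there is $\varepsilon>0$ such that $h(n,s)\asymp n^2/s$ for $\sqrt n\le s\le\varepsilon n$.
\end{thm}

The upper bound is Siegel's lemma, which is therefore sharp in this range. If one gives up a small proportion $\delta$ of the vanishing, the least possible height has exact order $n/\delta$.

\begin{rem}
The hypothesis cannot be dropped, as the binomial series and the Pellian square roots show. We do not determine which Riccati functions have convergents of linear height. For $s=0$ we expect the exponent $2$, but the proof gives only $3/2$. One step uses compactness, so the constant $c$ is not made effective.
\end{rem}

The coefficients of a convergent are minors of a Hankel matrix. The difficulty in bounding its height from below is that these minors may have a large common factor. We avoid estimating that factor. First we apply a differential operator of order $O(\sqrt n)$ to $(p,q)$. This replaces the conjugates of $\alpha$ by their values at an auxiliary point $x$, and the Hankel minors of the new problem are functions of $x$. If $\alpha$ is not Riccati, any two of these values can be made to coincide at some point $x_0$ without loss of rank. For a suitable pair, the minors at $x_0$ are smaller by a factor $e^{-cn^2}$ than at a general point. A common numerical factor cancels in this comparison.

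Several ingredients have a history. The use of Wronskians and the special role of Riccati equations go back to Kolchin, Osgood and Schmidt \cite{Ko,Os,Sch}, who studied the order of approximation rather than the height. Our operator is a relative of Osgood's generalised Wronskians. The Liouville--Green analysis of Pad\'e polynomials is due to Nuttall \cite{Nu}; see also \cite{MRS}. The set $Z$ of Section~\ref{sec-arch} plays the part of Stahl's extremal compact set \cite{St}, and the gain from removing an arc of it is in the spirit of P\'olya's estimate for Hankel determinants \cite{Po}. We prove the versions that we need.

\subsection{Notation reference}
\begin{center}
\begin{tabular}{ll}
Symbol & Description\\ \hline
$L$, $G$, $\CC$, $g$ & splitting field of $\alpha$, its Galois group, curve and genus\\
$\Sigma$, $\DD$ & set of poles of $X$ on $\CC$, and polar divisor of $X$\\
$\alpha_w$ & the conjugate whose expansion at $w\in\Sigma$ is $\alpha$\\
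$\OO_n$, $\Omega_n$ & functions and differentials with poles bounded by $n\DD$\\
$\partial_i$, $\partial$ & the operators $(\Delta^i/i!)(d/dX)^i$, and $\partial=\partial_1$\\
$b(z,x)$ & Cauchy kernel on $\CC$\\
$\KK_\varphi(n,l)$ & approximations to constants $\varphi_w$ at the points $w\in\Sigma$\\
$B_\varphi$, $N_n(\varphi)$, $\mm_n(\varphi)$ & Hankel form, its left kernel and its maximal minors\\ \hline
\end{tabular}
\end{center}

We view $\Qb$ inside $\C$. The letters $c,C$ and all implied constants denote positive numbers which do not depend on $n,s,p,q$. They may change from line to line.

\section{The curve of conjugates}\label{sec-curve}

In this section we set up the curve on which all conjugates of $\alpha$ live, and translate the Riccati condition into a statement about their values.

Multiplying $\alpha$ by a non-zero polynomial does not affect the Riccati property, and changes $s$ in \eqref{eq-type} by a bounded amount. So for the lower bound we may and do assume that $\alpha$ is integral over $\Qb[X]$.

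\subsection{Defining the curve}

Let $L$ be a splitting field over $\Qb(X)$ of the minimal polynomial of $\alpha$, with roots $\alpha_1,\dots,\alpha_d$ and Galois group $G$. Let $\CC$ be the smooth projective curve with function field $L$, and $g$ its genus. Let $\DD$ be the polar divisor of $X$ and $\Sigma$ its support. Then $\deg\DD=|G|$, and all points of $\Sigma$ have the same multiplicity in $\DD$. We write $f=O(X^l)$ at $w\in\Sigma$ if $f/X^l$ is regular at $w$.

The completion of $L$ at $w\in\Sigma$ contains $\Qb((X^{-1}))$, so exactly one root is equal to $\alpha$ there. We call it $\alpha_w$. As $G$ is transitive on the roots and the map $w\mapsto\alpha_w$ is equivariant, each root occurs for exactly $|\Sigma|/d$ points $w$.

Let $\OO$ be the ring of functions regular outside $\Sigma$. Let $\OO_n$ and $\Omega_n$ be the spaces of functions and of differentials with divisor $\ge-n\DD$. Since vector bundles on $\mathbb P^1$ split, there is a basis $\theta_1=1,\theta_2,\dots$ of $\OO$ over $\Qb[X]$ such that, for every $n$, those $X^i\theta_j$ which lie in $\OO_n$ form a basis of $\OO_n$. We call it the \emph{standard basis}. Coefficients always refer to it.

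We fix a non-zero $\Delta\in\Qb[X]$ as in Lemma~\ref{lem-eisenstein}. It vanishes at the finite branch points of $X$, and the operators
\[
\partial_i=\frac{\Delta^i}{i!}\Big(\frac d{dX}\Big)^i
\]
map $\OO$ into itself. We put $\partial=\partial_1$.

Next let $\theta\in\OO$ be a primitive element of $L$, with monic minimal polynomial $F(X,Y)$. For points $z,x$ of $\CC$ define
\[
b_0(z,x)=\frac{F(X(x),\theta(z))}{\theta(z)-\theta(x)}\in\OO\otimes\OO,
\qquad b(z,x)=\frac{b_0(z,x)}{X(z)-X(x)} .
\]
Call $x\notin\Sigma$ \emph{ordinary} if $F(X(x),Y)$ has simple roots. This excludes finitely many points. For ordinary $x$, the fibre of $X$ through $x$ is unramified, and $b_0(\cdot,x)$ vanishes at its other points. Hence $b(\cdot,x)$ has a simple pole at $x$ and no other pole outside $\Sigma$. The residue of $b(\cdot,x)\,dX$ at $x$ is $\gamma(x)\neq0$, where $\gamma=F_Y(X,\theta)$.

Finally we fix an integer $\kappa\ge\max(1,2g,\deg\Delta)$ such that all $\alpha_i\in\OO_\kappa$ and $b_0\in\OO_\kappa\otimes\OO$.

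\subsection{Cross-ratios}

The first lemma is classical.

\begin{lemma}\label{lem-riccati}
The function $\alpha$ is Riccati if and only if all cross-ratios of four distinct roots $\alpha_i$ are constant.
\end{lemma}
\begin{proof}
There is a unique $R\in\Qb(X)[Y]$ of degree $<d$ with $\alpha_i'=R(\alpha_i)$ for all $i$, and $\alpha$ is Riccati if and only if $\deg R\le2$. We may assume $d\ge4$. Let $R_0\in L[Y]$ have degree $\le2$ and agree with $R$ at $\alpha_1,\alpha_2,\alpha_3$. For $j\ge4$, the logarithmic derivative of
$\frac{(\alpha_1-\alpha_2)(\alpha_3-\alpha_j)}{(\alpha_1-\alpha_3)(\alpha_2-\alpha_j)}$ equals
\[
\big(R(\alpha_j)-R_0(\alpha_j)\big)\Big(\frac1{\alpha_j-\alpha_3}-\frac1{\alpha_j-\alpha_2}\Big).
\]
These all vanish if and only if $R=R_0$. The numbering of the roots was arbitrary.
\end{proof}

Matrices act by M\"obius transformations. We say that $M\in\GL_2(L)$ is \emph{adapted} to $x\in\CC(\Qb)$ if all $M\alpha_i$ are regular at $x$, and no value is taken there by more than $d/2$ of them.

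\begin{prop}\label{prop-merge}
Suppose that $\alpha$ is not Riccati. For any $i\ne j$ there are a point $x_0\in\CC(\Qb)$ and a matrix $M$ adapted to $x_0$ such that $(M\alpha_i)(x_0)=(M\alpha_j)(x_0)$.
\end{prop}
\begin{proof}
Every point $x$ has an adapted matrix $M_x$. Indeed, take a smallest closed disc for the valuation $\ord_x$ which contains more than $d/2$ roots, and map it to the unit disc by an affine transformation. Then no element of $\Qb\cup\{\infty\}$ is the value at $x$ of more than $d/2$ transformed roots. A constant M\"obius transformation makes all the values finite. For almost all $x$ the roots themselves have distinct finite values, and there we take $M_x=1$.

Put $\delta_x(i,j)=\ord_x(M_x\alpha_i-M_x\alpha_j)\ge0$. The formula for the difference of two M\"obius images gives
\[
\delta_x(i,j)=\ord_x(\alpha_i-\alpha_j)+u_x(i)+u_x(j),
\]
with rational numbers $u_x(i)$ which vanish for almost all $x$. Summing over $x$, we find $\delta(i,j):=\sum_x\delta_x(i,j)=u(i)+u(j)$, where $u=\sum_xu_x$.

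By Lemma~\ref{lem-riccati} some cross-ratio has a zero. Cross-ratios are invariant under $M_x$, so the $\delta(i,j)$ do not all vanish. Thus $\sum_lu(l)>0$. For the given pair, transitivity yields
\[
\sum_{\sigma\in G}\delta(\sigma i,\sigma j)=\frac{2|G|}d\sum_lu(l)>0 .
\]
So $\delta_x(\sigma i,\sigma j)>0$ for some $\sigma$ and $x$. Take $M=\sigma^{-1}(M_x)$, and let $x_0$ be the point with $f(x_0)=(\sigma f)(x)$ for all $f\in L$.
\end{proof}

Until the examples, we assume that $\alpha$ is not Riccati. In particular $d\ge4$. We fix a finite list $\mathcal M$ of pairs $(M,x_0)$, one for each $i\neq j$, and scale each $M$ to have entries in $\OO$.

\section{Rational approximations to constants}\label{sec-constants}

We now consider an easier problem, in which a function on $\CC$ has to approximate a constant at each point of $\Sigma$. Its advantage is that approximations can be differentiated.

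Let $k\supset\Qb$ be a field. We keep the notation $\CC,\OO_n,\Omega_n$ after extending the constants to $k$. A \emph{colouring} is a map $\varphi\colon\Sigma\to k$, $w\mapsto\varphi_w$. It is \emph{semistable} if each value is taken on at most half of $\Sigma$, and \emph{stable} if each value is taken on less than half. For $l\ge-n$ put
\[
\KK_\varphi(n,l)=\{(P,Q)\in\OO_n^2\mid P-\varphi_wQ=O(X^{-l})\text{ at every }w\in\Sigma\}.
\]
These local conditions define a vector bundle $\EE_\varphi(n,l)$ of rank $2$ and degree $(n-l)|G|$, whose space of global sections is $\KK_\varphi(n,l)$. By Riemann--Roch this space is non-zero when $n-l\ge\kappa$.

The operator $\partial_i$ maps $\KK_\varphi(n,l)$ into $\KK_\varphi(n+\kappa i,l-\kappa i)$. If $M\in\GL_2(k)$ and $M\varphi$ has finite values, then $y\mapsto My$ maps $\KK_\varphi(n,l)$ onto $\KK_{M\varphi}(n,l)$.

\subsection{Wronskians}

For $y=(P,Q)$ we put $W(y)=Q\,\partial P-P\,\partial Q$.

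\begin{lemma}\label{lem-wronskian}
Let $n\ge0$, $l\ge1$ and $0\ne y\in\KK_\varphi(n,l)$. Then $W(y)\in\OO_{n-l+\kappa}$. If $W(y)=0$, then $\varphi$ takes some value on a proportion at least $l/(n+l)$ of $\Sigma$.

In particular $\KK_\varphi(n,l)=0$ if $\varphi$ is semistable and $l>n+\kappa$.
\end{lemma}
\begin{proof}
With $R=P-\varphi_wQ$ we have $W(y)=Q\,\partial R-R\,\partial Q$, which is $O(X^{n-l+\kappa})$ at $w$. Note that $Q\ne0$, since $\OO_{-l}=0$. If $W(y)=0$, then $P=\beta Q$ with $\beta\in k$. Hence $Q=O(X^{-l})$ wherever $\varphi_w\ne\beta$, and $Q=O(X^n)$ on the rest of $\Sigma$. The claim follows because the divisor of $Q$ has degree zero.
\end{proof}

\subsection{A linear system}

For $n\ge1$ we define the Hankel form
\[
B_\varphi\colon\OO_{n+5\kappa}\times\Omega_n\to k,\qquad
B_\varphi(Q,\omega)=\sum_{w\in\Sigma}\varphi_w\Res_w(Q\omega).
\]
Let $N_n(\varphi)\subset\OO_{n+5\kappa}$ be its left kernel. Put $\rho=\dim\Omega_n$ and $t=\dim\OO_{n+5\kappa}-\rho$. By Riemann--Roch, $\rho=n|G|+g-1$, and $t$ does not depend on $n$.

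We write $\mm_n(\varphi)$ for the vector of $\rho\times\rho$ minors of $B_\varphi$, taken in the standard basis and a fixed basis of $\Omega_n$. It has $n^{O(1)}$ entries, each a form of degree $\rho$ in the $\varphi_w$.

\begin{prop}\label{prop-hankel}
The map $(P,Q)\mapsto Q$ is an isomorphism from $\KK_\varphi(n+5\kappa,n)$ onto $N_n(\varphi)$. If $\varphi$ is semistable, then $\mm_n(\varphi)\ne0$. In that case $\dim N_n(\varphi)=t$, and up to order and signs $\mm_n(\varphi)$ is a Pl\"ucker vector of $N_n(\varphi)$.
\end{prop}
\begin{proof}
Given $Q$, the obstruction to finding $P\in\OO$ with $P-\varphi_wQ=O(X^{-n})$ at each $w$ lies in $H^1(\CC,-n\DD)$. By Serre duality it vanishes exactly when $B_\varphi(Q,\Omega_n)=0$. Such a $P$ is unique and lies in $\OO_{n+5\kappa}$.

Now let $\omega$ be in the right kernel. By duality again there is a differential $\omega^*$, regular outside $\Sigma$, such that $X^{n+5\kappa}(\omega^*-\varphi_w\omega)$ is regular at each $w$. Contracting with the vector field $\partial$ gives
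\[
(\omega^*(\partial),\omega(\partial))\in\KK_\varphi(n+\kappa,n+4\kappa).
\]
For semistable $\varphi$ this space is zero by Lemma~\ref{lem-wronskian}. Thus $\omega=0$, and $B_\varphi$ has rank $\rho$.
\end{proof}

\section{The archimedean place}\label{sec-arch}

Here $k=\C$. The goal is Proposition~\ref{prop-gap}, which says that the minors drop by a factor $e^{-cn^2}$ when two suitable colours are made equal. To find these colours we first study the growth of the approximations.

We write $|f|_*$ for the largest absolute value of a coefficient of $f$. We use two standard facts about a sequence of subharmonic functions $u_n$, locally bounded above on a domain \cite[\S3.2]{Ho}. Unless it tends to $-\infty$ locally uniformly, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. In that case $\limsup\max_Y(u_n-f)\le\max_Y(u-f)$ for compact $Y$ and continuous $f$ (Hartogs' lemma).

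\subsection{A limit potential}

\begin{lemma}\label{lem-potential}
Let $\varphi$ be stable, and let $0\ne y_n=(P_n,Q_n)\in\KK_\varphi(n+3\kappa,n+2\kappa)$ for infinitely many $n$. After passing to a subsequence and multiplying each $y_n$ by a constant, there is a continuous function $U\colon\CC(\C)\setminus\Sigma\to[0,\infty)$, tending to $\infty$ at $\Sigma$, whose zero set $Z$ has the following properties.
\begin{enumerate}
\item $W(y_n)$ converges to some $W\ne0$ in $\OO_{2\kappa}$, and $\|y_n\|\le e^{n(U+o(1))}$ locally uniformly.
\item Each component of $\CC(\C)\setminus Z$ meets $\Sigma$, and $\varphi$ is constant on the intersection.
\item There is an open coordinate disc $V$ such that $V\cap Z$ is a diameter of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We pass to subsequences without further mention. Put $W_n=W(y_n)$. By Lemma~\ref{lem-wronskian} it lies in $\OO_{2\kappa}$ and is non-zero for large $n$.

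\emph{Step 1: normalisation.} First scale so that $|y_n|_*=1$. By Lemma~\ref{lem-green}(2), the functions $\frac1n\log\|y_n\|$ converge in $L^1_{\rm loc}$ to a subharmonic function $u$, and $u\le\log|X|+C$ near $\Sigma$. The maximum principle for $X^n(P_n-\varphi_wQ_n)$ gives
\begin{equation}\label{eq-remainder}
|P_n-\varphi_wQ_n|\le e^{Cn}|X|^{-n}\qquad\text{near }w .
\end{equation}

We claim that $\log|W_n|_*=O(n)$. The upper bound is clear. Suppose that $\frac1n\log|W_n|_*\to-\infty$. By Lemma~\ref{lem-green}(3), one of $P_n,Q_n$, say $Q_n$, has modulus at least $e^{-Cn}$ on a circle surrounding a fixed disc. Integrating $\partial(P_n/Q_n)=W_n/Q_n^2$ along this circle gives a linear form $\ell_n$ of norm $1$ with $|\ell_n(y_n)|\le e^{Cn}|W_n|_*$ on the circle, hence on the disc. By Lemma~\ref{lem-green}(2), a bound of the same shape holds for $|\ell_n(y_n)|_*$.

Let $\ell_n\to\ell$. Since $\varphi$ is stable, $\ell(\varphi_w,1)\ne0$ for more than half of the points $w$. Near those points \eqref{eq-remainder} gives $u\le-\log|X|+C$. So the subharmonic function $\sum_{\sigma\in G}u\circ\sigma$ tends to $-\infty$ at every point of $\Sigma$. This contradicts the maximum principle and proves the claim.

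Now rescale so that $|W_n|_*=1$. Then $W_n\to W\ne0$, the bound \eqref{eq-remainder} persists, and $u_n=\frac1n\log\|y_n\|$ converges in $L^1_{\rm loc}$ to a subharmonic function $U$.

Apply Cauchy's estimate and Hartogs' lemma to $W_n=Q_n\partial P_n-P_n\partial Q_n$ on arbitrarily small discs. This gives $U\ge0$ where $W\ne0$, and then everywhere by upper semicontinuity. The same argument with $P_n-\varphi_wQ_n$ in place of $P_n$, together with \eqref{eq-remainder}, gives
\begin{equation}\label{eq-U-large}
U\ge\log|X|-C\qquad\text{near }\Sigma .
\end{equation}

\emph{Step 2: the local shape of $U$.} Both $P_n$ and $Q_n$ solve
\[
W_n\,\partial^2f-(\partial W_n)\,\partial f+W(\partial y_n)\,f=0 .
\]
By Lemma~\ref{lem-wronskian}, $W(\partial y_n)$ lies in the fixed space $\OO_{4\kappa}$. Write it as $-\lambda_n^2v_n$, with $\lambda_n\ge0$ and $|v_n|_*=1$, and let $v_n\to v$. Let $E$ be the finite set consisting of $\Sigma$ and the zeros of $\Delta vW$.

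On a small disc outside $E$ we have $\partial=d/d\zeta$ for a coordinate $\zeta$. There $f=y_n/\sqrt{W_n}$ solves
\begin{equation}\label{eq-ode}
\frac{d^2f}{d\zeta^2}=\Big(\lambda_n^2\,\frac{v_n}{W_n}+O(1)\Big)f ,
\end{equation}
where the $O(1)$ is holomorphic and bounded uniformly in $n$.

Suppose that $\lambda_n=o(n)$. By Gronwall's inequality, $\|f\|+\|f'\|/(1+\lambda_n)$ varies only by a factor $e^{o(n)}$ on the disc. Cauchy's estimate and Hartogs' lemma then make $U$ locally constant outside $E$, contrary to \eqref{eq-U-large}. So we may assume $\lambda_n/n\to\lambda\in(0,\infty]$.

We use the Liouville--Green approximation \cite[Ch.~6, Theorem~11.1]{Ol}. Let $\xi_n$ be a primitive of $(v_n/W_n)^{1/2}d\zeta$ vanishing at the centre. On a small enough disc, $\xi_n$ converges to a coordinate $\xi$, and \eqref{eq-ode} has solutions
\[
f_n^\pm=(v_n/W_n)^{-1/4}\,e^{\pm\lambda_n\xi_n}\,\big(1+O(1/\lambda_n)\big)
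\]
whose Wronskian has modulus $\asymp\lambda_n$. Write $y_n=\sqrt{W_n}\,(A_n^+f_n^++A_n^-f_n^-)$ with $A_n^\pm\in\C^2$. Taking Wronskians gives
\begin{equation}\label{eq-det}
|\det(A_n^+,A_n^-)|\asymp1/\lambda_n .
\end{equation}

Outside a strip of width $O(1/\lambda_n)$ one term dominates, and there
\[
\log\|y_n\|=\max_\pm\big(\log\|A_n^\pm\|\pm\lambda_n\operatorname{Re}\xi_n\big)+O(1).
\]
As $u_n$ is bounded in $L^1$, it follows that $\lambda<\infty$ and $\|A_n^\pm\|\le e^{Cn}$. By \eqref{eq-det} we may assume that $\frac1n\log\|A_n^\pm\|$ has a finite limit $\beta^\pm$, and $\beta^++\beta^-\ge0$. Hence on the disc
\begin{equation}\label{eq-U-local}
U=\max\big(\beta^++\lambda\operatorname{Re}\xi,\ \beta^--\lambda\operatorname{Re}\xi\big).
\end{equation}
We may also assume that the classes $[A_n^\pm]$ converge in $\mathbb P^1(\C)$. By a diagonal argument, all this holds on countably many discs covering the complement of $E$.

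In particular $U$ is continuous outside $E$. Near a point of $E\setminus\Sigma$ it is bounded and subharmonic, so its gradient is square integrable. By \eqref{eq-U-local}, this means that the meromorphic quadratic differential $d\xi^2=v\,dX^2/(W\Delta^2)$ is integrable there, so it has at most a simple pole. The gradient of $U$ is then $O(\mathrm{dist}^{-1/2})$, so $U$ has a limit at the point. This limit is the value of $U$, by subharmonicity. Thus $U$ is continuous, and Hartogs' lemma gives (1).

\emph{Step 3: the colours.} On each disc, the classes $[y_n]$ converge to $\lim[A_n^+]$ where the first term in \eqref{eq-U-local} is larger, and to $\lim[A_n^-]$ where the second is larger. If the two terms are equal at a point where $U>0$, then $\beta^++\beta^->0$, and \eqref{eq-det} shows that the two limits agree. So $[y_n]$ converges almost everywhere to a function which is locally constant on $\{U>0\}\setminus E$. By \eqref{eq-remainder} and \eqref{eq-U-large}, its value near $w$ is $(\varphi_w:1)$.

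A finite set does not disconnect a domain, so $\varphi$ is constant on the points of $\Sigma$ in any one component of $\CC(\C)\setminus Z$. Each component meets $\Sigma$, by the maximum principle for $U$. This is (2).

Since $\varphi$ is not constant, $Z$ disconnects $\CC(\C)$ and is therefore infinite. Near a point $z_0\in Z\setminus E$, formula \eqref{eq-U-local} and $U\ge0$ give $U=\lambda\,|\operatorname{Re}(\xi-\xi(z_0))|$. This is (3).
\end{proof}

\subsection{Merging two colours}

We say that a colouring $\varphi^\circ$ is \emph{coarser} than $\varphi$ if it is constant on each fibre of $\varphi$.

\begin{prop}\label{prop-gap}
Let $\varphi$ be stable. Every infinite set of positive integers has an infinite subset $\mathcal N$ for which there are $w',w''\in\Sigma$ and $c>0$ with the following property. Let $\varphi^\circ$ be coarser than $\varphi$, with $\varphi^\circ_{w'}=\varphi^\circ_{w''}$, and let $\widetilde\varphi$ be a M\"obius image of $\varphi$ with finite values. Then for all large $n\in\mathcal N$
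\[
\|\mm_n(\varphi^\circ)\|\le e^{-cn^2}\,\|\mm_n(\widetilde\varphi)\| .
\]
\end{prop}
\begin{proof}
Choose non-zero $y_n\in\KK_\varphi(n+3\kappa,n+2\kappa)$ and apply Lemma~\ref{lem-potential}. This defines $\mathcal N$. Choose $w',w''\in\Sigma$ in the components of $\CC(\C)\setminus Z$ which contain the two halves of $V$. A constant invertible matrix applied to the $y_n$ preserves the conclusions of the lemma, with the same $U$. So we may assume $\widetilde\varphi=\varphi$.

Let $0<\eta<1$, to be fixed later. We give $\OO_{n+5\kappa}$ and $\Omega_n$ the supremum norms on the compact set $\{U\le\eta\}$, measuring differentials with a fixed smooth metric. We compare the maps
\[
T,T^\circ\colon\Omega_n\to\OO_{n+5\kappa}^{\,\vee}
\]
defined by $B_\varphi$ and $B_{\varphi^\circ}$.

\emph{A lower bound for $T$.} For an ordinary point $x$, consider the kernel of Christoffel--Darboux type
\[
K_x(z)=\big(\partial Q_n(x)\,Q_n(z)-Q_n(x)\,\partial Q_n(z)\big)\,b(z,x).
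\]
The pole at $z=x$ cancels, so $K_x\in\OO_{n+5\kappa}$. For $\omega\in\Omega_n$, the differentials $(P_n-\varphi_wQ_n)\,b\,\omega$ and $(\partial P_n-\varphi_w\partial Q_n)\,b\,\omega$ are regular at $w$. The residue theorem therefore gives
\begin{align*}
B_\varphi(K_x,\omega)
&=\sum_{w\in\Sigma}\Res_w\big((\partial Q_n(x)\,P_n-Q_n(x)\,\partial P_n)\,b\,\omega\big)\\
&=W_n(x)\,\gamma(x)\,\frac{\omega}{dX}(x).
\end{align*}
Cover $\{U\le\eta\}$ by finitely many small discs whose closures lie in $\{U<2\eta\}$, and whose boundaries consist of ordinary points with $W\ne0$. For $x$ on these boundaries and $n$ large, Lemma~\ref{lem-potential}(1) and Cauchy's estimate give $\|K_x\|\le e^{4\eta n}$. The maximum principle on the discs now yields
\begin{equation}\label{eq-T-lower}
\|T\omega\|\ge e^{-5\eta n}\|\omega\|\qquad(\omega\in\Omega_n).
\end{equation}

\emph{An upper bound for $T^\circ$.} Put $Z'=Z\setminus V$. By Lemma~\ref{lem-potential}(2) and the hypotheses on $\varphi^\circ$, there is a locally constant function $\chi_0$ on $\CC(\C)\setminus Z'$ with value $\varphi^\circ_w$ at each $w\in\Sigma$.

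Runge's theorem on a compact Riemann surface \cite{Ro} says that a function holomorphic near a compact set can be approximated uniformly on it by elements of $\OO$, provided that the set avoids $\Sigma$ and each component of its complement meets $\Sigma$. We apply it to the union of $Z'$ and one point of $V\cap Z$. We obtain $\psi\in\OO_e$, for some $e\ge1$, with $|\psi|<\frac12$ on $Z'$ and $|\psi|\ge1$ on a closed subarc $\Gamma$ of $V\cap Z$. We may assume $dX\ne0$ on $\Gamma$. Neither $\psi$ nor $\Gamma$ depends on $\eta$.

Multiply $\chi_0$ by a cut-off function vanishing near $Z'$. This gives a smooth function $\chi$, equal to $\chi_0$ near $\Sigma$, such that the support $Y$ of $d\chi$ lies in $\{U<\eta,\ |\psi|<\frac12\}$. By Stokes' theorem, $2\pi|B_{\varphi^\circ}(Q,\omega)|=|\int d\chi\wedge Q\omega|$. Thus
\begin{equation}\label{eq-T-upper}
\|T^\circ\omega\|\le C_\eta\max_Y|\omega|\le C_\eta\|\omega\| .
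\end{equation}

Now let $0<\delta<\frac14$ and $l=\lfloor n/2e\rfloor$. The differentials $\omega=\psi^lf(X)\,dX$, where $f$ is a polynomial of degree $\le\delta n$, form a subspace of $\Omega_n$ of dimension at least $\delta n$. By Lemma~\ref{lem-green}(1), applied on $\{U\le1\}$, they satisfy
\[
\max_Y|\omega|\le2^{-l}e^{C(\delta n+1)}\max_\Gamma|\omega|,
\]
with $C$ independent of $\delta$ and $\eta$. So we can fix $\delta$, independently of $\eta$, such that $\|T^\circ\omega\|\le e^{-\delta n}\|\omega\|$ on this subspace for all large $n$.

\emph{Comparison.} By John's theorem, our norms are within a factor $O(\sqrt n)$ of Hermitian norms. With these norms, \eqref{eq-T-lower} shows that all $\rho\le2|G|n$ singular values of $T$ are at least $e^{-6\eta n}$. Those of $T^\circ$ are at most $n^{O(1)}$ by \eqref{eq-T-upper}, and at least $\delta n$ of them are at most $n^{O(1)}e^{-\delta n}$. Taking $\eta=\delta^2/(24|G|)$, we obtain
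\[
\frac{\|\bigwedge^\rho T^\circ\|}{\|\bigwedge^\rho T\|}\le\exp\big(-\tfrac12\delta^2n^2+O(n\log n)\big).
\]
This ratio does not depend on the norm on $\Omega_n$. For $H=\OO_{n+5\kappa}$ we have $\bigwedge^\rho H^\vee\cong\bigwedge^tH\otimes\det H^\vee$, and the norm on $\det H^\vee$ also cancels in the ratio. By Lemma~\ref{lem-green}(2), our norm on $H$ is within a factor $e^{O(n)}$ of the coefficient norm. As $t$ is fixed, passing to the coefficient norm changes the ratio only by $e^{O(n)}$. It then becomes $\|\mm_n(\varphi^\circ)\|/\|\mm_n(\varphi)\|$.
\end{proof}

\section{Heights}\label{sec-heights}

We now connect the approximations of $\alpha$ with those of Section~\ref{sec-constants}, and prove the theorems from the introduction.

Let $k$ be a second copy of $L$, and $x\in\CC(k)$ the generic point. For $M=1$, or $M$ from the list $\mathcal M$, we have the colouring
\[
\varphi^M(x)\colon w\mapsto(M\alpha_w)(x)\in k .
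\]
It takes each of its values on a proportion $1/d\le1/4$ of $\Sigma$. We use the same notation when $x$ is specialized to a point at which all $M\alpha_i$ are regular. Elements of $\OO\otimes\OO$ are functions of $(z,x)$, and the $\partial_i$ act on the variable $z$ only.

\subsection{Sizes}

Let $\mathcal S$ be a finite family in $\OO\otimes\OO$. This includes families of numbers and of elements of $\OO$. Let $N\ge1$ be minimal with $\mathcal S\subset\OO_N\otimes\OO_N$. We define $\size(\mathcal S)$ as $N$ plus the affine height of the vector of \emph{all} coefficients of all members of $\mathcal S$.

The size of a union is at most the sum of the sizes. Suppose that each member of $\mathcal S'$ is a signed sum of at most $J$ products, each of at most $j$ members of $\mathcal S$. Estimating at each place gives
\begin{equation}\label{eq-size}
\size(\mathcal S')\ll j\,\size(\mathcal S)+\log J .
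\end{equation}
Derivatives and Laurent coefficients are controlled by Lemma~\ref{lem-eisenstein}.

We also need the absolute Siegel lemma of Roy and Thunder \cite{RT}: a subspace of $\Qb^N$ of dimension $u\geq1$ and logarithmic height $H$ contains a non-zero vector of height at most $H/u+O(u)$. Consequently, a homogeneous linear system with $N$ unknowns, at most $N/2$ equations and coefficients of size $\le S$ has a non-zero solution of size $\ll S+N$.

\subsection{Passing to constant targets}

\begin{prop}\label{prop-transfer}
Let $(p,q)$ satisfy \eqref{eq-type}. There are an integer $r$ with $5\kappa\le r\le s+C\sqrt n$ and a non-zero element
\[
y\in\KK_{\varphi^1(x)}(n+r,\,n-r)
\]
whose entries lie in $\OO\otimes\OO$ and have size $\ll\hproj(q)+n$.
\end{prop}
\begin{proof}
Put $S=\hproj(q)+n$, and scale so that some coefficient of $q$ is $1$. Since $p$ is the polynomial part of $\alpha q$, Lemma~\ref{lem-eisenstein}(1) shows that $(p,q)$ has size $\ll S$.

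We look for a non-zero operator
\[
\mathcal A=\sum_{i=0}^IA_i(X)\,\partial_i,\qquad A_i\in\Qb[X],\quad\deg A_i\le I,
\]
which annihilates the space $q\,\OO_{2\kappa}$. This space has bounded dimension and is mapped into $\OO_{n+2\kappa+(\kappa+1)I}$. So we have $O(n+I)$ linear equations in $(I+1)^2$ unknowns. For a suitable $I\asymp\sqrt n$ there are at least twice as many unknowns as equations. The coefficients of the system have size $\ll S$ by Lemma~\ref{lem-eisenstein}(2). Siegel's lemma provides $\mathcal A\ne0$ with coefficients of size $\ll S$.

With $b=b(z,x)$, define $y=(P,Q)$ by
\[
P=(X-X(x))^{I+1}\,\mathcal A(bp),\qquad Q=(X-X(x))^{I+1}\,\mathcal A(bq).
\]
We have $\partial_i(ff')=\sum_j\partial_jf\,\partial_{i-j}f'$ for any functions $f,f'$, and
\[
\partial_j\,\frac1{X-X(x)}=\frac{(-\Delta)^j}{(X-X(x))^{j+1}} .
\]
It follows that $P,Q\in\OO_{n+O(I)}\otimes\OO$ and that they have size $\ll S$. The function $bq$ has a simple pole at the generic point $x$, and the leading coefficient of $\mathcal A$ does not vanish there. So $\mathcal A(bq)$ has a pole at $x$, and $Q\ne0$.

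For $w\in\Sigma$ write
\[
b\,\big(p-\alpha_w(x)\,q\big)=b\,(p-\alpha_wq)+q\cdot\big(\alpha_w-\alpha_w(x)\big)\,b .
\]
The factor $\alpha_w-\alpha_w(x)$ cancels the pole of $b$ at $x$. So the last term lies in $q\,\OO_{2\kappa}\otimes k$, and $\mathcal A$ annihilates it. The first term on the right is $O(X^{s-n+\kappa})$ at $w$, by \eqref{eq-type} and the definition of $\alpha_w$. Hence $P-\alpha_w(x)Q=O(X^{s-n+O(I)})$ at $w$.
\end{proof}

\subsection{Recovering the kernel from one approximation}

The next proposition uses derivatives of $y$ to recover the order of vanishing that has been lost.

\begin{prop}\label{prop-generate}
Let $\varphi=\varphi^M(x)$ with $M$ from $\mathcal M$, and let $5\kappa\le r<n/2$. Suppose that $0\ne y\in\KK_\varphi(n+r,n-r)$ has entries in $\OO\otimes\OO$ of size $\le S$, where $S\ge n$. Then $N_n(\varphi)$ has a Pl\"ucker vector $\ww(x)$ whose entries lie in $\OO$ and have size $\ll rS$.
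\end{prop}
\begin{proof}
Since $(n-r)/2n>1/4$, Lemma~\ref{lem-wronskian} gives $0\ne W(y)\in\OO_{2r+\kappa}$. Put $I=(2r+\kappa)|G|+1$, so that $W(y)$ has fewer than $I$ zeros.

Consider a geometric point $z\notin\Sigma$ with $\Delta(z)\ne0$. There $X-X(z)$ is a local parameter. Let $\nu_0<\nu_1$ be the orders of vanishing at $z$ in the pencil spanned by the entries of $y$. Then $\ord_zW(y)=\nu_0+\nu_1-1$, so $\nu_1\le I$. The vectors $\partial_{\nu_0}y(z)$ and $\partial_{\nu_1}y(z)$ are linearly independent.

Put $r_1=r+\kappa I$ and $\EE=\EE_\varphi(n+r_1,n-r_1)$. This bundle has degree $e=2r_1|G|\ll r$. The global sections $\partial_0y,\dots,\partial_Iy$ generate a subsheaf $\FF$ of rank $2$, and we have just seen that $\EE/\FF$ is supported on $\Sigma$ and the zeros of $\Delta$. Being globally generated, $\FF$ has degree $\ge0$. So $\EE/\FF$ has length at most $e$. With $j=(\kappa+1)e$, it follows that
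\begin{equation}\label{eq-inclusion}
\Delta^e\,\KK_\varphi(n+5\kappa,n)\subset H:=H^0(\CC,\FF(j\DD)).
\end{equation}

We claim that $H$ is spanned over $k$ by the products $f\,\partial_iy$, where $i\le I$ and $f$ runs through the standard basis of $\OO_j$. Let $\mathcal R$ be the kernel of the surjection from the trivial bundle of rank $I+1$ onto $\FF$. It suffices to show $H^1(\mathcal R(j\DD))=0$. The dual $\mathcal R^\vee$ is globally generated of degree $\deg\FF\le e$. Its quotients have non-negative degree, so its line subsheaves have degree at most $e$. By Serre duality, a non-zero $H^1$ would give a line subsheaf of degree $j|G|-2g+2>e$. This proves the claim.

Also $H^1(\FF(j\DD))=0$, because $\FF$ is globally generated and $j|G|>2g-2$. So $u=\dim H\ll r$ by Riemann--Roch. Choose a basis of $H$ among the products $f\,\partial_iy$. By Lemma~\ref{lem-eisenstein}(2) and \eqref{eq-size} it has size $\ll S$.

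The left side of \eqref{eq-inclusion} is cut out in $H$ by linear conditions on $(P,Q)$ of two kinds:
\begin{enumerate}
\item The coordinates of $P$ and $Q$ in the basis $(\theta_i)$ are divisible by $\Delta^e$, and the quotients give elements of $\OO_{n+5\kappa}$.
\item At each $w$, the Laurent coefficients of $P-\varphi_wQ$ vanish up to a prescribed order, which is $O(n)$.
\end{enumerate}
For polynomials of degree $O(n)$, quotient and remainder on division by $\Delta^e$ are given by linear forms of size $\ll n$. One sees this by expanding $\Delta^{-e}$ at infinity. The conditions of the second kind have size $\ll n$ by Lemma~\ref{lem-eisenstein}(1), once a fixed denominator of the $\varphi_w$ has been cleared.

By Proposition~\ref{prop-hankel}, the left side of \eqref{eq-inclusion} has dimension $t$. Select $u-t$ of our conditions which are independent on $H$. Adjoin any $t$ of the linear forms which give the coefficients, in the standard basis of $\OO_{n+5\kappa}$, of the quotient of $Q$ by $\Delta^e$. Evaluate these $u$ forms on the basis of $H$ and take the determinant.

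As the last $t$ forms vary, these determinants make up a Pl\"ucker vector of $N_n(\varphi)$. Indeed the matrices become block triangular in any basis of $H$ extending a basis of the subspace. By \eqref{eq-size}, the determinants have size $\ll uS+\log u!\ll rS$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop-lower}
For every large $n$ there is $(M,x_0)\in\mathcal M$ such that each Pl\"ucker vector $\ww(x)$ of $N_n(\varphi^M(x))$ with entries in $\OO$ has size $\gg n^2$.
\end{prop}
\begin{proof}
Fix a point $x_1\notin\Sigma$ at which the $\alpha_i$ have distinct values, all matrices from $\mathcal M$ are invertible, and all $M\alpha_i$ are regular. We claim that there is $c>0$ such that, for every large $n$, some $(M,x_0)\in\mathcal M$ satisfies
\begin{equation}\label{eq-gap}
\|\mm_n(\varphi^M(x_0))\|\le e^{-cn^2}\,\|\mm_n(\varphi^M(x_1))\| .
\end{equation}

Otherwise there is a sequence $n_i\to\infty$ for which \eqref{eq-gap} fails with $c=1/i$ for all pairs. Apply Proposition~\ref{prop-gap} to this sequence and the stable colouring $\varphi^1(x_1)$, obtaining $w',w''$. By Proposition~\ref{prop-merge}, some pair has $(M\alpha_{w'})(x_0)=(M\alpha_{w''})(x_0)$. The colouring $\varphi^M(x_0)$ is coarser than $\varphi^1(x_1)$, and $\varphi^M(x_1)$ is a M\"obius image of $\varphi^1(x_1)$. So Proposition~\ref{prop-gap} gives a contradiction.

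Take $(M,x_0)$ as in \eqref{eq-gap}, and abbreviate $\mm(x)=\mm_n(\varphi^M(x))$. Let $\tau\in L$ be a fixed local parameter at $x_0$. Choose a fixed closed disc $|\tau|\le\epsilon$ around $x_0$ which meets $\Sigma$ at most in its centre, and on which $\varphi^M$ is regular and semistable. By Proposition~\ref{prop-hankel}, $\mm$ is holomorphic and \emph{nowhere zero} on this disc.

Let $\mu$ be normalised arc length on the boundary. The entries of $\mm$ have poles bounded by $\rho$ times a fixed divisor which avoids $x_1$. So Lemma~\ref{lem-green}(1) and \eqref{eq-gap} give
\begin{equation}\label{eq-mean}
\int\log\|\mm\|\,d\mu\ge\log\|\mm(x_0)\|+cn^2-O(n).
\end{equation}

Let $K\subset\C$ be a number field over which all our fixed data are defined. We may take the bases of the $\Omega_n$ over $K$ as well, so that $\mm$ is defined over $K$. Let $K'\supset K$ be a number field containing the coefficients of $\ww$, and put $S=\size(\ww)$. Expand
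\[
\ww=\ww_\nu\tau^\nu+\cdots,\qquad\ww_\nu\ne0 .
\]
Then $|\nu|\ll S$. After adjusting order and signs, $\ww=f\,\mm$ for a rational function $f$.

Let $\sigma\colon K'\to\C$ be any embedding which is the identity on $K$. Then $\ww^\sigma=f^\sigma\mm$. Since $\mm$ has no zeros on the disc, $\tau^{-\nu}f^\sigma$ is holomorphic there. The sub-mean value inequality for its logarithm reads
\[
\log\|\ww_\nu^\sigma\|-\log\|\mm(x_0)\|
\le\int\big(\log\|\ww^\sigma\|-\log\|\mm\|\big)\,d\mu-\nu\log\epsilon .
\]
Together with \eqref{eq-mean}, this yields
\begin{equation}\label{eq-small}
\log\|\ww_\nu^\sigma\|\le\log|\ww^\sigma|_*+O(S+n)-cn^2 .
\end{equation}

These embeddings carry total weight at least $1/[K:\mathbb Q]$ in the height. At all other places we bound $\ww_\nu$ in terms of the coefficients of $\ww$ by Lemma~\ref{lem-eisenstein}(1), with a total loss $O(S)$. Summing over all places, and using \eqref{eq-small}, we find
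\[
0\le\hproj(\ww_\nu)\le O(S+n)-\frac{c\,n^2}{[K:\mathbb Q]} .
\]
Therefore $S\gg n^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-main}]
Let $(p,q)$ satisfy \eqref{eq-type}, and take $r$ and $y$ from Proposition~\ref{prop-transfer}. If $n$ is bounded or $r\ge n/2$, then $n^2/(s+\sqrt n)\ll n$, and there is nothing to prove.

Otherwise take $M$ from Proposition~\ref{prop-lower} and apply Proposition~\ref{prop-generate} to $My$. The resulting Pl\"ucker vector satisfies
\[
n^2\ll\size(\ww)\ll(s+\sqrt n)\,(\hproj(q)+n).\qedhere
\]
\end{proof}

\subsection{Upper bound}

This part is standard, and $\alpha$ need not be integral.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-main}]
With $p$ the polynomial part of $\alpha q$, condition \eqref{eq-type} consists of $n-s$ linear equations in the $n+1$ coefficients of $q$. They are defined over a fixed number field and have height $O(n)$ by Eisenstein's theorem. Siegel's lemma \cite[\S2.9]{BG} gives a non-zero solution of height $\ll n^2/(s+1)$.
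\end{proof}

\subsection{Height of convergents}

\begin{proof}[Proof of Theorem~\ref{thm-convergents}]
Let $n=\deg q_m$. The pair $(p_m,q_m)$ satisfies \eqref{eq-type} with $s=0$. For any other such pair $(p,q)$, the polynomial $pq_m-qp_m$ has positive order and so vanishes. As $p_m$ and $q_m$ are coprime, $q$ is a constant multiple of $q_m$. Thus $\hproj(q_m)=h(n,0)$, and Theorem~\ref{thm-main} gives the first assertion.

Estimating the recurrence for the $q_i$ at each place gives
\[
\hproj(q_m)\le\sum_{i=1}^m\big(\haff(a_i)+\log(2+\deg a_i)\big)\le\sum_{i=1}^m\haff(a_i)+2n,
\]
which implies the second.
\end{proof}

\section{Examples}\label{sec-examples}

The hypothesis of our theorems is easy to check with Lemma~\ref{lem-riccati}. We give a criterion in terms of the Galois group, and then two families which include functions on curves of genus zero.

\subsection{Galois groups}

Suppose that $\alpha$ is Riccati and $d\ge3$. One M\"obius transformation over $L$ then takes all roots to constants. The group $G$ permutes these constants and preserves their cross-ratios. So $G$ embeds in $\mathrm{PGL}_2(\Qb)$, and it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. For every other group, Theorems~\ref{thm-convergents} and~\ref{thm-main} apply.

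They also apply if $G$ is the full symmetric group on $d\ge4$ roots. Then a cross-ratio $\lambda$ is conjugate to both $1-\lambda$ and $1/\lambda$, so it cannot be constant.

\subsection{Sums of two square roots}

Let $D_1,D_2\in\Qb[X]$ have even degree, and suppose that none of $D_1,D_2,D_1D_2$ is a square. One cross-ratio of the four conjugates of $\sqrt{D_1}+\sqrt{D_2}$ is $D_1/D_2$. So this function is never Riccati. For example, take
\[
\alpha=\sqrt{X^2-X}+\sqrt{X^2+X}.
\]
Both summands have periodic continued fractions, and the curve $\CC$ has genus zero. Nevertheless $\hproj(q_m)\gg m^{3/2}$.

\subsection{Fuss--Catalan numbers}

For $d\ge2$, the series
\[
\alpha=\sum_{j\ge0}\frac1{(d-1)j+1}\binom{dj}jX^{-j}
\]
satisfies $X=\alpha^d/(\alpha-1)$. For $d=2$ and $d=3$ it has an explicit continued fraction; in the latter case this is an instance of Gauss's \cite{GX}.

The local monodromies of the cover are a $d$-cycle, a $(d-1)$-cycle and a transposition, so $G=S_d$. Hence for $d\ge4$ neither $\alpha$ nor $\alpha/X$ is Riccati.

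The coefficients of $\alpha$ are the moments of a positive measure on a compact interval \cite{Ml}. Its monic orthogonal polynomials $\pi_n\in\mathbb Q[X]$ are the denominators of the convergents of $\alpha/X$. Their zeros are bounded, so their coefficients have absolute value $e^{O(n)}$. By Theorem~\ref{thm-convergents}, for $d\ge4$ and large $n$ the common denominator of the coefficients of $\pi_n$ is at least $\exp(c\,n^{3/2})$. In particular, the coefficients of their three-term recurrence cannot all be given by rational functions of $n$ on residue classes, since that would imply $\hproj(\pi_n)=O(n\log n)$.

\appendix
\section{Appendix}

We record the two standard estimates used above.

\subsection{Eisenstein's theorem}

\begin{lemma}\label{lem-eisenstein}
Let $f$ run through the standard basis of $\OO_N$, where $N\ge1$.
\begin{enumerate}
\item Fix a point of $\CC$ and a local parameter $\tau\in L$. The coefficients of $\tau^i$, $i\le N$, in the expansions of all $f$ form a family of size $\ll N$.
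\item There is a non-zero $\Delta\in\Qb[X]$, independent of $N$ and vanishing at the finite branch points of $X$, such that all $\partial_i$ preserve $\OO$, and the $\partial_if$ with $i\le N$ form a family of size $\ll N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Eisenstein's theorem \cite[\S11.4]{BG} says that an algebraic series $\sum_{i\geq0} f_i\tau^i$ has coefficients in a number field, with $|f_i|_v\le C_v^{i+1}$ and $C_v=1$ for almost all $v$. Apply it to $X$ and the $\theta_j$, after clearing their poles. Each $f$ is a product of at most $N+1$ of these functions. So each coefficient in question is a sum of $2^{O(N)}$ terms bounded by $C_v^{O(N)}$.

(2) Let $F_j$ be the minimal polynomial of $\theta_j$. Let $\Delta_0\neq0$ be divisible by the discriminants of all $F_j$ and vanish at the finite branch points. Put $\Delta=\Delta_0^2$. The series $\sum_i(\partial_if)T^i$ is the Taylor expansion $f(X+\Delta T)$.

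Write $\theta_j(X+\Delta T)=\theta_j+\Delta_0Y$. Expand the equation $F_j(X+\Delta_0^2T,\theta_j+\Delta_0Y)=0$, and divide by $\Delta_0\,(F_j)_Y(X,\theta_j)$. Since $(F_j)_Y(X,\theta_j)$ divides $\Delta_0$ in $\OO$, we get an equation $Y=\Phi(T,Y)$. Here $\Phi\in\OO[T,Y]$ is fixed, and the monomials $1$ and $Y$ do not occur in it.

By induction, the coefficient of $T^i$ in $Y$ is a sum of products of at most $2i-1$ coefficients of $\Phi$. The number of products is at most $C^i$. To see this, replace the non-zero coefficients of $\Phi$ by $1$ and use the implicit function theorem. Now multiply by the powers of $X+\Delta T$ and apply \eqref{eq-size}.
\end{proof}

\subsection{Norms of functions on the curve}

\begin{lemma}\label{lem-green}
Let $\Gamma\subset\CC(\C)$ be a fixed smooth compact arc or circle, with normalised arc length $\mu$. Let $f\ne0$ be a rational function and $n\ge1$.
\begin{enumerate}
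\item Fix an effective divisor $\mathbf E$ and a compact set $Y$ disjoint from it. If the poles of $f$ are bounded by $n\mathbf E$, then $\max_Y\log|f|\le\int\log|f|\,d\mu+O(n)$.
\item If $\Gamma$ avoids $\Sigma$ and $f\in\OO_n$, then $\max_\Gamma\log|f|=\log|f|_*+O(n)$.
\item Fix a closed coordinate disc $|\tau|\le2$ avoiding $\Sigma$. If $f\in\OO_n$, then $\log|f|\ge\log|f|_*-O(n)$ on some circle $|\tau|=R$ with $1\le R\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a Green function $\mathcal G\le0$ of the compact surface, so that $\mathcal G(z,x)=\log\mathrm{dist}(z,x)+O(1)$ and
\[
\log|f(x)|=c_f+\sum_z\ord_z(f)\,\mathcal G(z,x)
\]
for a constant $c_f$. There are $O(n)$ zeros and poles, and $\int\mathcal G(z,\cdot)\,d\mu$ is bounded uniformly in $z$. So $\int\log|f|\,d\mu=c_f+O(n)$, while $\log|f|\le c_f+O(n)$ on $Y$. This proves (1).

In (2) the upper bound is clear. For the lower bound apply (1) with $Y=\{|X|=R_0\}$ and $R_0$ large. The coordinates of $f$ in the basis $(\theta_j)$ are traces of fixed multiples of $f$, so Cauchy's estimate gives $|f|_*\ll\max_Y|f|$. This also shows $c_f=\log|f|_*+O(n)$.

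For (3), the minimum of $\mathcal G(z,\cdot)$ on $|\tau|=R$ is at least $\log\big||\tau(z)|-R\big|-O(1)$ if $z$ is near the disc, and at least $-O(1)$ otherwise. Its mean over $R\in[1,2]$ is thus bounded below. Sum over the zeros of $f$, and note that the poles contribute non-negative terms.
\end{proof}

\end{document}
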